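\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Viscous flows away from stagnation in channels\\ and pipes, at every Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study steady Navier-Stokes flows with no-slip boundary conditions in a two-dimensional strip, and in a circular pipe under axial symmetry, with no restriction on the Reynolds number. We prove that a bounded flow without interior stagnation points, or merely without closed streamlines, is the Poiseuille flow. The proof rests on a local estimate. In the strip, it says that every flow whose stream function stays between its wall values relaxes exponentially to the Poiseuille flow over a length proportional to the Reynolds number, whatever the inflow and outflow. This length is optimal. As a consequence, for any non-zero flux, a bounded flow in a distorted channel solves Leray's problem if and only if its interior stagnation points form a bounded set.
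\end{abstract}

\section{Introduction and main results}\label{intro}

This paper deals with the steady Navier-Stokes equations with no-slip boundary conditions
\begin{equation}\label{ns}
\left\{\begin{array}{rcll}
-\mu\,\Delta v+v\cdot\nabla v+\nabla p&=&0&\hbox{in }I\times\omega,\\[2pt]
\dv v&=&0&\hbox{in }I\times\omega,\\[2pt]
v&=&0&\hbox{on }I\times\partial\omega,
\end{array}\right.
\end{equation}
where $\mu>0$, $I$ is an open interval, and $\omega$ is the open unit ball of $\R^{N-1}$, with $N\in\{2,3\}$. We write $x=(x_1,y)$ and $\Omega=\R\times\omega$. No symmetry is imposed if $N=2$. \emph{If $N=3$, all flows are assumed to be axisymmetric.} Solutions are of class $C^\infty(I\times\overline\omega)$, as are all weak solutions which are locally $H^1$ up to the wall. If $v$ is bounded, the local Stokes estimates~\cite{galdi} bound all its derivatives at distance at least $1$ from the ends of $I$.

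The flux $\Phi=\int_\omega v_1(x_1,y)\,dy$ does not depend on $x_1$. The Poiseuille flow with this flux and its Reynolds number are
$$v_\Phi=V\,U(y)\,\e_1,\qquad U(y)=1-|y|^2,\qquad R=\frac{|V|}{\mu},$$
where $V=3\Phi/4$ if $N=2$ and $V=2\Phi/\pi$ if $N=3$.

Hamel and Nadirashvili~\cite{hn} proved that Euler flows which stay away from stagnation in a strip are parallel. Hamel and Karakhanyan~\cite{hk} reached a similar conclusion for inviscid or viscous flows in cylinders, assuming that the flow is potential. This assumption excludes every non-zero solution of~\eqref{ns}. Our aim is to prove rigidity for viscous flows which adhere to the wall and have arbitrary vorticity.

\subsubsection*{Main results}

A closed streamline is a non-constant periodic orbit of $v$. No smallness condition appears in any of the following statements.

\begin{theorem}\label{th1}
Let $v$ be a bounded solution of~\eqref{ns} in $\Omega$. If $|v|>0$ in $\Omega$, or more generally if $v$ has no closed streamline, then $v=v_\Phi$.
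\end{theorem}

Define the stream function by
\begin{equation}\label{psi}
\psi(x)=\int_{-1}^{y}v_1(x_1,y')\,dy'\ \hbox{ if }N=2,\qquad \psi(x)=\int_{|y'|<|y|}v_1(x_1,y')\,dy'\ \hbox{ if }N=3.
\end{equation}
We say that the flow is \emph{away from separation} if
\begin{equation}\label{hyp}
\min(0,\Phi)\le\psi\le\max(0,\Phi)\quad\hbox{in }I\times\omega.
\end{equation}
This holds when $v_1$ does not change sign. But~\eqref{hyp} also allows reversed flow, stagnation points and interior eddies. In the strip, it makes any growth condition unnecessary.

\begin{theorem}\label{th2}
Let $v$ be a solution of~\eqref{ns} in $\Omega$ satisfying~\eqref{hyp}. If $N=3$, assume also that $v$ is bounded. Then $v=v_\Phi$.
\end{theorem}

Both theorems come from the next one, which concerns a finite piece of the cylinder and involves no condition at its ends.

\begin{theorem}\label{th3}
There are absolute constants $C_0\ge2$ and $C_1$ with the following property. Let $v$ solve~\eqref{ns} and satisfy~\eqref{hyp} with $I=(-L,L)$, where
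$$L\ge4\ell,\qquad \ell:=C_0(1+R).$$
If $N=2$, then
\begin{equation}\label{main}
\frac1\ell\int_{(-\ell,\ell)\times\omega}|\nabla(v-v_\Phi)|^2\le C_1V^2e^{-L/\ell}.
\end{equation}
If $N=3$, $v$ has no swirl and $|\nabla v|\le K|V|$, then~\eqref{main} holds with $C_1(1+K)^3$ in place of~$C_1$.
\end{theorem}

For flows away from separation, this justifies the classical rule that the laminar entrance length is proportional to the Reynolds number (see~\cite{vd,wilson} for the formal theory). In the strip, the order of $\ell$ cannot be lowered: see Theorem~\ref{th5}.

The last result concerns Leray's problem. In a domain with two straight outlets, one looks for a steady flow with prescribed flux which tends to the Poiseuille flow in each outlet. Ladyzhenskaya and Solonnikov~\cite{ls} constructed a bounded solution for every flux, but could identify its limits only for small flux.

\begin{theorem}\label{th4}
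Let $v$ be a bounded solution of~\eqref{ns} with $I=(0,+\infty)$ and $\Phi\ne0$, without swirl if $N=3$. The following assertions are equivalent:
\begin{enumerate}
\item[\rm(i)] $v-v_\Phi\to0$ as $x_1\to+\infty$, uniformly in $\overline\omega$;
\item[\rm(ii)] $|v|>0$ in $(A,+\infty)\times\omega$ for some $A>0$;
\item[\rm(iii)] $(A,+\infty)\times\omega$ contains no closed streamline for some $A>0$;
\item[\rm(iv)] $\int_{(1,+\infty)\times\omega}e^{\kappa x_1}|\nabla(v-v_\Phi)|^2<+\infty$ for every $\kappa<1/\ell$, where $\ell=C_0(1+R)$.
\end{enumerate}
\end{theorem}

Thus, at any flux, a bounded flow in a distorted planar channel can fail to solve Leray's problem only by having a train of eddies going to infinity.

\subsubsection*{On the role of the main assumptions}

Viscosity is needed in Theorem~\ref{th1}, because the Euler equations in a strip have bounded non-parallel solutions without stagnation points~\cite{dr}. Condition~\eqref{hyp} is needed in Theorem~\ref{th3}. Indeed, small Dirichlet data at the ends of a finite cylinder produce solutions with $V=0$ which, being analytic, vanish on no open set.

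We do not know whether every bounded planar or axisymmetric solution in $\Omega$ satisfies~\eqref{hyp}. For this reason, the present paper does not settle the planar or axisymmetric Leray problem itself. Nothing is claimed for three-dimensional flows without symmetry.

\subsubsection*{Comments on earlier rigidity results for Poiseuille flows}

For small flux, uniqueness of the Poiseuille flow and convergence to it go back to Amick~\cite{amick} and to~\cite{ls}; see also~\cite[Chapter XIII]{galdi}. The decay estimates of Saint-Venant type in~\cite{ap,horgan,hw} require smallness as well. For large flux, uniqueness in a neighborhood of the Poiseuille flow was studied in~\cite{rabier,swx2} in the strip and in~\cite{wx} in the pipe. Galdi, Gazzola, Korobkov, Ren and Sperone~\cite{ggkrs} recently proved it in the strip for every flux. They also obtained global uniqueness within a special symmetry class. Vanishing viscosity limits of periodic flows in a strip were classified in~\cite{gxx}.

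The closest work is that of Sha, Wang and Xie~\cite{swx}. They proved, for every flux, that a bounded axisymmetric flow in the infinite pipe with $v_1\ge0$ is the Poiseuille flow. This is Theorem~\ref{th2} for $N=3$ under a stronger hypothesis. Our test function for $N=3$ is theirs, and so is the device of adding a small Poiseuille flow to make it smooth. To our knowledge, the new points here are the planar case, the treatment of reversed flow in both dimensions, the criteria in terms of stagnation points and closed streamlines, and the local estimate~\eqref{main}.

The linearization of the test function is McLeod's quotient multiplier~\cite[Chapter~10]{hm}, which is also used in~\cite{ggkrs}. The cancellation of inertia along streamlines is the one behind the Prandtl-Batchelor theorem~\cite{batchelor}. For $N=2$, Lemma~\ref{lem2} is a variant of an integration by parts formula from the theory of thin films~\cite{dgg}.

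\subsubsection*{Ideas of the proofs and plan of the paper}

Under~\eqref{hyp}, each streamline can be matched with the streamline of the Poiseuille flow on which the stream function has the same value. We divide the velocity by the Poiseuille speed on the matching streamline, and obtain a divergence-free field $b$. When the equation is tested against $b-\e_1$, the inertial term is an exact divergence and the viscous term is coercive, however far the flow is from $v_\Phi$. Moreover, after some cancellations, the errors created by a cut-off are quadratic or cubic in $b-\e_1$. This is shown in Section~\ref{sec2}.

In Section~\ref{sec3}, these errors are absorbed with a weight varying on the scale $1+R$. In the strip the coercive term is quartic, which explains why no information at the ends is required. Section~\ref{sec4} derives~\eqref{hyp} from the absence of closed streamlines. Section~\ref{sec5} shows that $\ell$ has the optimal order.

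\section{Properties of flows away from separation}\label{sec2}

Set $r=y$ and $\e_r=(0,1)$ if $N=2$, and $r=|y|$ and $\e_r=(0,y)/r$ if $N=3$. For $a=a_1\e_1+a_r\e_r$, let $a^\perp=a_1\e_r-a_r\e_1$. We write $\partial_1=\partial_{x_1}$, and $n$ is the outward unit normal. In Sections~\ref{sec2} and~\ref{sec3}, the letters $c$ and $C$ denote positive absolute constants.

Let $\Psi$ and $\Phi_0$ be the stream function and the flux of $U\e_1$. In this section, $u=u_1\e_1+u_r\e_r$ is a smooth divergence-free field in $I\times\overline\omega$, axisymmetric if $N=3$, which vanishes on the wall and has flux $\Phi_0$. We assume that its stream function $\psi$ satisfies, for some $\varepsilon>0$,
\begin{equation}\label{strict}
\psi\ge\varepsilon\Psi\quad\hbox{and}\quad\Phi_0-\psi\ge\varepsilon(\Phi_0-\Psi).
\end{equation}
No constant will depend on $\varepsilon$. We define
\begin{equation}\label{defs}
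\begin{array}{llll}
\lambda=\Psi^{-1}(\psi),&W=1-\lambda^2,&h=(r-\lambda)\,\e_r&\hbox{if }N=2,\\[5pt]
\lambda=r,&W=\sqrt{1-\psi/\Phi_0},&h=\dfrac{W-U}{2r}\,\e_r&\hbox{if }N=3,
\end{array}
\end{equation}
and, in both cases,
$$b=\frac uW,\qquad w=b-\e_1,\qquad z=u-U\e_1.$$
Then $|\lambda|\le1$ and $0<W\le1$ in $I\times\omega$. For $u=U\e_1$, one has $W=U$ and $h=w=z=0$. The distance to this case is measured by two functions of $x_1$,
$$E=\int_\omega\Big(W|\nabla b|^2+|w|^2|\nabla W|^2+|w|^2+|w|^{6-N}\Big),\qquad F=\int_\omega\big(|w|^2+|w|^3\big)\le2E.$$

\begin{lemma}\label{lem1}
The functions $W$, $b$, $h$ are smooth in $I\times\overline\omega$, and
\begin{equation}\label{struct}
\nabla W=-2\lambda\,b^\perp,\qquad w=\partial_1h-(\dv h)\,\e_1,\qquad \dv b=0,\qquad\int_\omega w_1=0.
\end{equation}
On the wall, $W=0$, $h=0$, $b=g\,\e_1$ and $\partial_nW=-2g$, with $g\ge0$. On each section,
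\begin{equation}\label{hardy}
\|h\|_{L^1(\omega)}\le C,\qquad\|h\|_{L^s(\omega)}+\|\nabla h\|_{L^s(\omega)}\le C\|w\|_{L^s(\omega)}\ \ (s=2,3),\qquad\int_\omega|\nabla z|^2\le CE.
\end{equation}
\end{lemma}

\begin{proof}
Let $N=2$. Near $y=-1$, the no-slip condition and~\eqref{strict} show that $\psi/(1+y)^2$ is smooth and positive. Hence $\sqrt\psi$ is smooth. Since $\sqrt\psi=(1+\lambda)\sqrt{(2-\lambda)/3}$, so is $\lambda$. The other wall is treated in the same way. As $\Psi'=U$, one has $b=(\partial_y\lambda,-\partial_1\lambda)$, that is, $\nabla\lambda=b^\perp$. The first two identities in~\eqref{struct} follow.

Let $N=3$, so that $\Phi_0=\pi/2$. Near the wall, $W^2/(1-r)^2$ is smooth and positive, so $W$ is smooth. The relations $\partial_r\psi=2\pi ru_1$ and $\partial_1\psi=-2\pi ru_r$ give $\nabla W=-2r\,b^\perp$. This yields the smoothness of $b$ at the wall, as well as $\partial_1h_r=b_r$ and $\dv h=-w_1$. Near the axis, $W>0$ and $\psi/r^2$ is smooth, so $b$ and $h$ are smooth there too.

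In both cases $W\ge0$, and $W$ and $h$ vanish on the wall. This gives the rest of~\eqref{struct} and the boundary values. The first bound in~\eqref{hardy} is clear from~\eqref{defs}. If $N=2$, the second one follows from $|\nabla h|=|w|$ and the Poincar\'e inequality. If $N=3$, it follows from
$$\frac{h_r}r=-\frac1{r^2}\int_0^rw_1\,r'\,dr',\qquad\partial_rh_r=-w_1-\frac{h_r}r,\qquad\partial_1h_r=w_r$$
and Hardy's inequality in the variable $r^2$. Finally, $z=Ww+(W-U)\e_1$ and $\nabla(W-U)=-2\lambda w^\perp+2(r-\lambda)\e_r$. Therefore
$$|\nabla z|\le W|\nabla b|+|w||\nabla W|+2|w|+2|h|,$$
which gives the third bound.
\end{proof}

The next identity will be used for the viscous term. We set
$$q=|b|^2\ \hbox{ if }N=2,\qquad q=b_1\ \hbox{ if }N=3,\qquad X=|b|^2\nabla W+W\,b\cdot\nabla b.$$

\begin{lemma}\label{lem2}
In $I\times\overline\omega$,
\begin{equation}\label{identity}
\nabla u:\nabla b=W\Big(|\nabla b|^2-\frac13\tr\big[(\nabla b)^2\big]\Big)+\frac{2(N-1)}3\,q\,|b|^2+\frac13\dv X.
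\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=\partial_1b_r-\partial_rb_1$. Then $\dv b^\perp=-\zeta$ if $N=2$, and $\dv b^\perp=-\zeta+b_1/r$ if $N=3$. Also, $\nabla\lambda$ equals $b^\perp$ and $\e_r$ respectively. Taking the divergence of $\nabla W=-2\lambda b^\perp$, we get
\begin{equation}\label{lapW}
\Delta W=2\lambda\zeta-2(N-1)\,q.
\end{equation}
Since $b\cdot\nabla b=\frac12\nabla|b|^2+\zeta b^\perp$, we have
$$\nabla W\cdot(b\cdot\nabla b)=\tfrac12\nabla W\cdot\nabla|b|^2-2\lambda\zeta|b|^2.$$
Moreover $\dv(b\cdot\nabla b)=\tr[(\nabla b)^2]$. The terms containing $\zeta$ thus cancel in $\dv X$, and
$$\dv X=\tfrac32\nabla W\cdot\nabla|b|^2-2(N-1)\,q\,|b|^2+W\tr\big[(\nabla b)^2\big].$$
It remains to note that $\nabla u:\nabla b=W|\nabla b|^2+\frac12\nabla W\cdot\nabla|b|^2$.
\end{proof}

In the pipe, the term $q|b|^2$ is negative where the flow is reversed. The following one-dimensional inequality compensates for this.

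\begin{lemma}\label{lem3}
Let $T\in C^1([0,1])\cap C^2((0,1])$ satisfy $T(0)=0\le T\le1=T(1)$, and let $k=T'$. Then
$$\int_0^1\Big(2t(1-T)\,k'^2+k^3-1\Big)dt\ge c\int_0^1\big(|k-1|^2+|k-1|^3\big)dt.$$
\end{lemma}

\begin{proof}
As $\int_0^1k=1$, we may replace $k^3-1$ with
$$P(k)=k^3-3k+2=(k-1)^2(k+2).$$
The function $P_+=P\,\one_{[1,+\infty)}$ is convex in $\R$.

Let $(s_j,t_j)$ be the connected components of $\{t\in(0,1):k(t)<0\}$. The bounds on $T$ imply $s_j>0$ and $k(t_j)=0$. On $(s_j,t_j)$, put $Z=T(s_j)-T$, $Z_j=Z(t_j)$ and $\xi=Z_j/t$. Since $0\le Z\le\min(Z_j,1-T)$,
$$\int_{s_j}^{t_j}|k|^3=\int_{s_j}^{t_j}Z'k^2=-2\int_{s_j}^{t_j}Zkk'\le\int_{s_j}^{t_j}\big(t(1-T)k'^2+k^2\xi\big).$$
We combine this with $P(k)\ge2-|k|^3$ and with Young's inequality $2k^2\xi\le\frac89|k|^3+\frac32\xi^3$. The result is
\begin{equation}\label{comp}
\int_{s_j}^{t_j}\big(2t(1-T)k'^2+P(k)\big)\ge\int_{s_j}^{t_j}\Big(\frac{|k|^3}9+\frac12\Big)-\frac32\int_{s_j}^{+\infty}(\xi^3-1)_+\,dt.
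\end{equation}
A direct integration gives $\frac32\int_{s_j}^{+\infty}(\xi^3-1)_+\,dt=\frac34\,s_jP_+(Z_j/s_j)$.

We now match each descent of $T$ with an earlier ascent. Let $A_\pm(t)=\int_0^t\max(\pm k,0)$, so that $A_+-A_-=T\ge0$. The sets
$$G_j=\big\{t\in(0,1):A_-(s_j)<A_+(t)<A_-(t_j)\big\}$$
are pairwise disjoint. Since $A_-(t_j)\le A_+(t_j)=A_+(s_j)$, we have $G_j\subset(0,s_j)$ and $\int_{G_j}k_+=Z_j$. Jensen's inequality, applied to $k_+\one_{G_j}$ on $(0,s_j)$, gives
$$s_jP_+(Z_j/s_j)\le\int_{G_j}P_+(k).$$
Summing~\eqref{comp} over $j$, we obtain
$$\int_0^1\big(2t(1-T)k'^2+P(k)\big)\ge\int_{\{k<0\}}\Big(\frac{|k|^3}9+\frac12\Big)+\frac14\int_{\{k\ge0\}}P(k),$$
and the lemma follows.
\end{proof}

We can now prove the coercivity of
$$Q(x_1)=\int_\omega\Big[W\Big(|\nabla b|^2-\frac13\tr\big[(\nabla b)^2\big]\Big)+\frac{2(N-1)}3\big(q\,|b|^2-1\big)\Big].$$
Below, $\chi=\chi(x_1)$ is any nonnegative function in $C^\infty_c(I)$, and $\iint$ denotes integration over $I\times\omega$.

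\begin{lemma}\label{lem4}
One has $\displaystyle\int_I\chi E\le C\int_I\chi Q+C\int_I|\chi'|\big(F+\sqrt{EF}\big)$.
\end{lemma}

\begin{proof}
Let $N=2$. Then $|\tr[(\nabla b)^2]|\le|\nabla b|^2$, $|\nabla W|\le2+2|w|$ and
$$|b|^4-1-4w_1=(|b|^2-1)^2+2|w|^2\ge c\,(|w|^2+|w|^4).$$
Since $\int_\omega w_1=0$, this gives $Q\ge cE$.

Let $N=3$. Put $\alpha=\partial_rb_r$, $\beta=b_r/r$, $\gamma=\partial_rb_1$ and $\delta=\partial_1b_r$. Then $\partial_1b_1=-\alpha-\beta$ and
$$|\nabla b|^2=\alpha^2+\beta^2+(\alpha+\beta)^2+\gamma^2+\delta^2,\qquad\tr\big[(\nabla b)^2\big]=\alpha^2+\beta^2+(\alpha+\beta)^2+2\gamma\delta.$$
As $\partial_rW=-2rb_1$, an integration by parts gives
\begin{equation}\label{mixed}
\int_\omega b_1b_r^2=-\pi\int_0^1b_r^2\,\partial_rW\,dr=\int_\omega W\alpha\beta.
\end{equation}
Consequently,
$$Q=\int_\omega W\Big(\frac43(\alpha+\beta)^2+\frac13\gamma^2-\frac23\gamma\delta+\delta^2\Big)+\frac43\int_\omega\Big(\frac12W\gamma^2+b_1^3-1\Big).$$
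The quadratic form in $(\gamma,\delta)$ in the first integral is positive definite. To the second integral we apply Lemma~\ref{lem3} with $t=r^2$ and $T=1-W$, for which $k=b_1$ and $4tk'^2=\gamma^2$. We find
\begin{equation}\label{Q0}
Q\ge c\int_\omega\Big(W\big((\alpha+\beta)^2+\gamma^2+\delta^2\big)+w_1^2+|w_1|^3\Big).
\end{equation}

Next we control $b_r=w_r$. By~\eqref{mixed}, \eqref{Q0} and Young's inequality,
\begin{equation}\label{br1}
\int_\omega\big(W(\alpha^2+\beta^2)+2b_r^2\big)=\int_\omega\big(W(\alpha+\beta)^2-2w_1b_r^2\big)\le CQ+\frac12\int_\omega|b_r|^3.
\end{equation}
Since $\partial_1W=2rb_r$, we have $\partial_1(W|b_r|\beta)=2|b_r|^3+2W|\beta|\delta$. Hence
\begin{equation}\label{br2}
\iint\chi|b_r|^3\le\frac12\iint\chi W(\beta^2+\delta^2)+\frac12\int_I|\chi'|\sqrt{EF}.
\end{equation}
Integrate~\eqref{br1} against $\chi$, add~\eqref{br2}, and use~\eqref{Q0} again. This yields
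\begin{equation}\label{br3}
\iint\chi\big(W|\nabla b|^2+|w|^2+|w|^3\big)\le C\int_I\chi Q+C\int_I|\chi'|\sqrt{EF}.
\end{equation}

For the remaining term of $E$, we write
$$|w|^2|\nabla W|^2=\dv\big(W|w|^2\nabla W\big)-W\,\nabla|w|^2\cdot\nabla W-W|w|^2\Delta W.$$
The divergence contributes at most $2\int_I|\chi'|F$, because $|\partial_1W|\le2|w|$. By~\eqref{lapW} and the bound $r|w|\le1+|\nabla W|/2$, the other two terms are at most
$$CW|\nabla b||w|\big(1+|\nabla W|\big)+4|w|^2|b|\le\frac12|w|^2|\nabla W|^2+C\big(W|\nabla b|^2+|w|^2+|w|^3\big).$$
We conclude with~\eqref{br3}.
\end{proof}

The equation enters only in the last lemma of this section. Its essential feature is that $R$ is always multiplied by a derivative of $\chi$.

\begin{lemma}\label{lem5}
Assume that $-\Delta u+R\,u\cdot\nabla u+\nabla\Pi=f$, where $R\ge0$ and $\Pi$, $f$ are smooth in $I\times\overline\omega$. Then
\begin{equation}\label{key}
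\int_I\chi E\le C\int_I\big(|\chi'|+|\chi''|\big)\Big((1+R)F+\sqrt{EF}\Big)+C\int_I\chi\,\sup_\omega|\nabla f|.
\end{equation}
\end{lemma}

\begin{proof}
We multiply the equation by
$$\varphi=\chi w+\chi'h=\partial_1(\chi h)-\dv(\chi h)\,\e_1.$$
This field is divergence-free, tangent to the wall and compactly supported in $x_1$. It is therefore orthogonal to gradients, and the pressure drops out. The right-hand side becomes
$$\iint f\cdot\varphi=\iint\chi\,h\cdot(\nabla f_1-\partial_1f),$$
which by~\eqref{hardy} is bounded by the last term of~\eqref{key}.

\emph{The inertial term.} Since $u=Wb$, one has $(u\cdot\nabla u)\cdot b=b\cdot\nabla|u|^2/2$. Thus
$$(u\cdot\nabla u)\cdot w=\dv\Big(\frac{|u|^2}2\,b-u_1u\Big),\qquad\frac{|u|^2}2\,b_1-u_1^2=\frac12W^2b_1\big(|w|^2-1\big).$$
By~\eqref{struct}, the field $W^2b$ is divergence-free. Hence $\int_\omega W^2b_1$ is independent of $x_1$, and its integral against $\chi'$ vanishes. It follows that
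$$\iint\chi\,(u\cdot\nabla u)\cdot w=-\frac12\iint\chi'\,W^2b_1|w|^2.$$
Since $h\cdot\e_1=0$, another integration by parts gives
$$\iint\chi'(u\cdot\nabla u)\cdot h=-\iint W^2\,w\cdot\big(\chi''b_1h+\chi'\,b\cdot\nabla h\big).$$
Using $|b|\le1+|w|$, H\"older's inequality and~\eqref{hardy}, we obtain
\begin{equation}\label{inertial}
\Big|\iint(u\cdot\nabla u)\cdot\varphi\Big|\le C\int_I\big(|\chi'|+|\chi''|\big)F.
\end{equation}

\emph{The viscous term.} As $\Delta(U\e_1)$ is a gradient,
$$-\iint\Delta u\cdot\varphi=-\iint\Delta z\cdot\varphi=\iint\nabla z:(\nabla\varphi-\chi\nabla b)+\int_I\chi M,$$
where
$$M=\int_\omega\nabla z:\nabla b-\int_{\partial\omega}(g-1)\,\partial_nz_1.$$
If $N=2$, the integral over $\partial\omega$ is a sum of two terms. Since $|\nabla\varphi-\chi\nabla b|\le(|\chi'|+|\chi''|)(|w|+|h|+|\nabla h|)$, the bounds~\eqref{hardy} give
$$\Big|\iint\nabla z:(\nabla\varphi-\chi\nabla b)\Big|\le C\int_I\big(|\chi'|+|\chi''|\big)\sqrt{EF}.$$
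In $M$ we may replace $z$ with $u$, because the difference is $-\int_\omega w_1\Delta U=2(N-1)\int_\omega w_1=0$. On the wall, $\partial_nu_1=-2g^2$ and $X\cdot n=-2g^3$. Lemma~\ref{lem2} and the equality $(N-1)|\omega|=|\partial\omega|$ then give
\begin{equation}\label{M}
M=Q+\frac23\int_{\partial\omega}(g-1)^2(2g+1)+\frac13\,\frac d{dx_1}\int_\omega X_1.
\end{equation}
The middle term is nonnegative. For the last one, observe that $\int_\omega\partial_1u_1=0$ and
$$X_1-\partial_1u_1=(b\cdot w)\,\partial_1W+W\,w\cdot\nabla b_1,\qquad|\partial_1W|\le2|w|.$$
Hence $|\int_\omega X_1|\le C(F+\sqrt{EF})$. Altogether,
$$-\iint\Delta u\cdot\varphi\ge\int_I\chi Q-C\int_I\big(|\chi'|+|\chi''|\big)\big(F+\sqrt{EF}\big).$$
Together with~\eqref{inertial} and Lemma~\ref{lem4}, this proves~\eqref{key}.
\end{proof}

\section{Proof of Theorems~\ref{th2}-\ref{th3}}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{th3}]
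If $\Phi=0$, then~\eqref{hyp} gives $\psi=0$ and $v=0$. Otherwise, after a reflection in $x_1$, we may assume that $V>0$. For $\varepsilon\in(0,1)$, the field
$$u=(1-\varepsilon)\,\frac vV+\varepsilon\,U\e_1$$
satisfies~\eqref{strict}. It solves the equation of Lemma~\ref{lem5} with $\Pi=p/(\mu V)$ and with a force $f$ tending to $0$ in $C^1_{loc}(I\times\overline\omega)$ as $\varepsilon\to0$.

Fix a smooth function $\Theta:\R\to[0,1]$ equal to $0$ in $(-\infty,1]$ and to $1$ in $[2,+\infty)$. Set
$$\theta=\Theta\Big(\frac{L-|x_1|}\ell\Big),\qquad\rho=\exp\Big(-\sqrt{1+x_1^2/\ell^2}\Big),\qquad\chi=\rho\,\theta^{16}.$$
As $\ell\ge1$, we have $|\chi'|+|\chi''|\le C\rho\,\theta^{14}/\ell$. Moreover $\theta^{14}\sqrt{EF}\le\theta^{16}E+\theta^{12}F$. Since $\ell=C_0(1+R)$, Lemma~\ref{lem5} gives
\begin{equation}\label{absorb}
\int_I\rho\,\theta^{16}E\le\frac C{C_0}\int_I\rho\big(\theta^{16}E+\theta^{12}F\big)+o(1)\quad\hbox{as }\varepsilon\to0,
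\end{equation}
where $C$ does not depend on $C_0$. Let $B=\{L-2\ell\le|x_1|\le L-\ell\}$. Put $\Lambda=1$ if $N=2$, and $\Lambda=(1+K)^3$ if $N=3$. We claim that
\begin{equation}\label{ends}
\theta^{12}F\le C\big(\theta^{16}E+\Lambda\one_B\big).
\end{equation}

Outside $B$, this holds because $\theta\in\{0,1\}$ and $F\le2E$. If $N=2$, then $E$ controls $\int_\omega|w|^4$, so that $F\le C(1+E^{3/4})$. The claim follows, as $\theta^{12}E^{3/4}\le1+\theta^{16}E$.

If $N=3$, let $K_1=1+K$, so that $|u|+|\nabla u|\le CK_1$. Extend $W^2$ by $0$ to $I\times\R^2$. The extension is nonnegative, and its gradient, equal to $-4r\,u^\perp$ in the pipe, is Lipschitz with constant $CK_1$. For $x\in B\times\omega$ and $0<s\le1$, Taylor's formula gives
$$0\le W(x)^2-s\,|\nabla(W^2)(x)|+CK_1s^2.$$
The choice $s=W(x)/\sqrt{K_1}$ yields $r|b|\le C\sqrt{K_1}$. Also $1-W^2\le CK_1r^2$, by~\eqref{psi} and~\eqref{defs}. Therefore
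$$|b|^2=|u|^2+(1-W^2)|b|^2\le CK_1^2\quad\hbox{in }B\times\omega.$$
Thus $F\le CK_1^3$ in $B$, and~\eqref{ends} is proved.

We insert~\eqref{ends} in~\eqref{absorb} and choose $C_0$ large enough to absorb the terms containing $E$. This leaves
$$\int_I\chi E\le C\Lambda\int_B\rho+o(1)\le C\Lambda\,\ell\,e^{-L/\ell}+o(1).$$
Now $\chi\ge e^{-2}$ in $(-\ell,\ell)$, and $\int_\omega|\nabla z|^2\le CE$ with $z=(1-\varepsilon)(v-v_\Phi)/V$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
If $N=3$, a bounded solution in $\Omega$ has no swirl. This is~\cite[Proposition~2.2]{swx}, and we recall the reason. The angular momentum $\Gamma=y_1v_3-y_2v_2$ solves
$$\mu\big(\partial_1^2+\partial_r^2-r^{-1}\partial_r\big)\Gamma=v\cdot\nabla\Gamma,$$
and $|\Gamma|/(r(1-r))$ is bounded. If its supremum or its infimum were non-zero, a limit of translates of $\Gamma$ would attain that value at a point with $0<r<1$. This contradicts the strong maximum principle.

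If $\Phi=0$, it follows from~\eqref{hyp} that $v=0$. Otherwise, Theorem~\ref{th3} applies to every translate of $v$ and every $L\ge4\ell$, with $K$ independent of $L$ if $N=3$. Letting $L\to+\infty$, we get $\nabla(v-v_\Phi)=0$. The no-slip condition gives $v=v_\Phi$.
\end{proof}

\section{Proof of Theorems~\ref{th1} and~\ref{th4}}\label{sec4}

The flows in this section have no swirl. We view $\psi$ as a function of $(x_1,r)$, with $r\in[r_0,1]$, where $r_0=-1$ if $N=2$ and $r_0=0$ if $N=3$. It equals $0$ on the side $\{r=r_0\}$ and $\Phi$ on the side $\{r=1\}$. Let $J$ be the closed interval with endpoints $0$ and $\Phi$.

Two elementary facts will be used. First, a compact component of a regular level set of $\psi$, at a level outside $J$, is a closed streamline. Second, a closed streamline encloses an interior extremum of $\psi$, which is a stagnation point.

The next lemma rules out an infinitely long counter-current.

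\begin{lemma}\label{lem6}
Let $v$ be a bounded solution of~\eqref{ns} with $I=(A,+\infty)$, without swirl and without closed streamlines. Then $\mathrm{dist}(\psi,J)\to0$ as $x_1\to+\infty$, uniformly in $r$.
\end{lemma}

\begin{proof}
The function $\psi$ is bounded. Suppose that
$$m:=\liminf_{x_1\to+\infty}\ \min_r\psi(x_1,r)<\min(0,\Phi).$$
By Sard's theorem and the intermediate value theorem, there are points $(a_j,r_j)$, $j\ge1$, with $a_j\to+\infty$, such that the numbers $\psi(a_j,r_j)$ are regular values outside $J$ and tend to~$m$. The component of the level set through $(a_j,r_j)$ is not compact. For large $j$, it therefore contains an arc joining $\{x_1=a_j\}$ to one of the sections $\{x_1=a_j\pm a_j/2\}$.

Translate the flow so that $a_j\pm a_j/4$, with the same sign, becomes the origin. Along a subsequence, the translates converge in $C^\infty_{loc}(\overline\Omega)$ to a bounded solution $\bar v$ in $\Omega$, with flux $\Phi$ and stream function $\bar\psi\ge m$. Any path joining the two sides of $\R\times[r_0,1]$ meets the translated arcs for all large $j$. Hence it contains a point where $\bar\psi=m$.

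Let $D$ be the component of $\{\bar\psi>m\}$ in $\R\times[r_0,1]$ which contains the side $\{r=r_0\}$. By the previous paragraph, $D$ does not meet the other side. On the relative boundary of $D$, the function $\bar\psi$ attains an interior minimum, so $\bar v=0$ there. We identify $D$ with the corresponding subset of $\overline\Omega$. The field $\bar v\one_D$ is then Lipschitz and divergence-free. Its stream function is $m+(\bar\psi-m)\one_D$, so its flux is $m$. The flux of $\bar v(1-\one_D)$ is $\Phi-m$, which has the opposite sign. Therefore
$$\bar w=k\,\bar v,\qquad k=|\Phi-m|\,\one_D+|m|\,(1-\one_D),$$
is a Lipschitz divergence-free field with zero flux. Almost everywhere,
$$\nabla\bar v:\nabla\bar w=k\,|\nabla\bar v|^2,\qquad(\bar v\cdot\nabla\bar v)\cdot\bar w=\dv\big(|\bar v|^2\,\bar w/2\big).$$

The field $\bar h=-\big(r^{2-N}\int_{r_0}^rs^{N-2}\,\bar w_1(x_1,s)\,ds\big)\e_r$ is bounded and Lipschitz, it vanishes on the wall, and $\dv\bar h=-\bar w_1$. We test the equation for $\bar v$ against the divergence-free field $\chi\bar w+\chi'\bar h$, where $\chi=\Theta(L-|x_1|)$. The terms containing $\chi'$ or $\chi''$ remain bounded as $L\to+\infty$. Hence so does $\int_\Omega\chi k|\nabla\bar v|^2$, and $\nabla\bar v\in L^2(\Omega)$ because $\inf k>0$.

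On the other hand, $\bar\psi$ takes the value $m\ne0$ on every section. By~\eqref{psi} and the Poincar\'e inequality, $\int_\omega|\nabla\bar v|^2$ is bounded below by a positive constant independent of $x_1$. This is a contradiction.

If instead $m:=\limsup_{x_1\to+\infty}\max_r\psi>\max(0,\Phi)$, the same argument applies with $\{\bar\psi<m\}$ in place of $\{\bar\psi>m\}$, since $m$ and $\Phi-m$ again have opposite signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
As recalled in Section~\ref{sec3}, $v$ has no swirl. Under either assumption, it has no closed streamline. Lemma~\ref{lem6}, applied to $v$ and to its reflection in $x_1$, shows that the level sets of $\psi$ at levels outside $J$ are compact. If $\psi$ took a value outside $J$, it would also take a regular one, and there would be a closed streamline. So~\eqref{hyp} holds, and Theorem~\ref{th2} gives $v=v_\Phi$.
\end{proof}

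\begin{proof}[Proof of Theorem~\ref{th4}]
We have seen that (ii) implies (iii). Assume (iii). By Lemma~\ref{lem6}, every limit of translates $v(\cdot+a_j\e_1)$ with $a_j\to+\infty$ is a bounded solution in $\Omega$ satisfying~\eqref{hyp}. It equals $v_\Phi$ by Theorem~\ref{th2}, and (i) follows by compactness.

Assume (i). The derivatives of $v$ are bounded for $x_1\ge1$, so $\nabla(v-v_\Phi)\to0$ uniformly. By the no-slip condition, $|v-v_\Phi|\le o(1)(1-|y|)$. Hence $\Phi v_1>0$ in $(A,+\infty)\times\omega$ for some $A\ge1$. This gives (ii), and also~\eqref{hyp} in that set. Applying Theorem~\ref{th3} on $(A,2a-A)$, we get
$$\int_{(a-\ell,a+\ell)\times\omega}|\nabla(v-v_\Phi)|^2=O(e^{-a/\ell})\quad\hbox{as }a\to+\infty,$$
which gives (iv). Finally, (iv) implies (i), by the Poincar\'e inequality and the boundedness of $\nabla v$.
\end{proof}

\section{Optimality of the entrance length in dimension $N=2$}\label{sec5}

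The obstruction to faster relaxation is a slowly varying mode of the linearized equation. Such modes were computed formally and numerically by Wilson~\cite{wilson}.

\begin{theorem}\label{th5}
Let $N=2$. There are $c_0,R_0>0$ such that, if $R\ge R_0$ and $0<\ell\le c_0R$, no constant $C_1$, even one depending on $R$ and $\ell$, makes~\eqref{main} true for all $L\ge4\ell$ and all solutions in $(-L,L)\times\omega$ with Reynolds number $R$ satisfying~\eqref{hyp}.
\end{theorem}

\begin{proof}
We take $V=1$ and $\mu=1/R$. Acting on stream functions, the linearization at $U\e_1$ and its formal adjoint are
$$\mathcal L\xi=\Delta^2\xi-R\,(U\Delta\partial_1\xi-U''\partial_1\xi),\qquad\mathcal L^*\eta=\Delta^2\eta+R\,(U\Delta\partial_1\eta+2U'\partial_1\partial_y\eta).$$
For $\eta=e^{sx_1}\phi(y)$ and $\sigma=Rs\in\mathbb C$, the equation $\mathcal L^*\eta=0$ reads
$$(\partial_y^2+s^2)^2\phi+\sigma\big(U(\phi''+s^2\phi)+2U'\phi'\big)=0.$$
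Regard $\sigma$ and $s$ as independent parameters. Let $\phi_0$ and $\phi_2$ be the even solutions with $(\phi(0),\phi''(0))=(1,0)$ and $(0,1)$ respectively. The function
$$\mathcal D(\sigma,s)=\phi_0(1)\phi_2'(1)-\phi_0'(1)\phi_2(1)$$
is entire. For $s=0$, we have $\phi_0=1$ and $\mathcal D(\sigma,0)=\vartheta(1)$, where
$$\vartheta'''+\sigma(U\vartheta'+2U'\vartheta)=0,\qquad\vartheta(0)=\vartheta''(0)=0,\quad\vartheta'(0)=1.$$
Gronwall's lemma, applied to $|\vartheta|+|\vartheta'|+(1+|\sigma|)^{-1/2}|\vartheta''|$, shows that $\mathcal D(\cdot,0)$ has order at most $1/2$. It is not constant, since $\vartheta=y+\sigma(y^5/12-y^3/6)+O(\sigma^2)$. By Hadamard's factorization theorem, it has a zero $\sigma_0$. By Hurwitz's theorem, $\sigma\mapsto\mathcal D(\sigma,\sigma/R)$ has a zero near $\sigma_0$ for all large $R$. We obtain a non-zero function $\eta=e^{sx_1}\phi(y)$ with
$$\mathcal L^*\eta=0,\qquad\phi(\pm1)=\phi'(\pm1)=0,\qquad|s|\le\frac{|\sigma_0|+1}R.$$

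Set $c_0=1/(8|\sigma_0|+8)$, and suppose that~\eqref{main} holds for such an $R$ and some $\ell\le c_0R$. From now on $R$ and $\ell$ are fixed. Let $\varphi=(\partial_y\eta,-\partial_1\eta)$, and choose $f\in C_c^\infty((-1,1)^2,\R^2)$ with $\int_\Omega f\cdot\varphi\ne0$.

We use~\cite[Theorem~2]{ggkrs}. It states that, for any flux and any sufficiently small force in $L^2(\Omega)$, the forced no-slip problem has a solution whose difference with the Poiseuille flow is bounded in $H^2(\Omega)$ by a constant times the norm of the force. For small $\varepsilon>0$, we thus have a divergence-free field $z_\varepsilon\in H^2(\Omega)\cap H^1_0(\Omega)$ such that $u=U\e_1+z_\varepsilon$ satisfies
$$-\Delta u+R\,u\cdot\nabla u+\nabla\Pi=\varepsilon f,\qquad\|z_\varepsilon\|_{H^2(\Omega)}=O(\varepsilon).$$
By the local Stokes estimates, $z_\varepsilon$ and $\nabla z_\varepsilon$ tend to $0$ uniformly. Hence $u_1>0$ in $\Omega$ for small $\varepsilon$, and~\eqref{hyp} holds. We apply~\eqref{main} on the intervals centered at $a$ with half-length $|a|-1$, where the force vanishes. Since $4|s|\le1/(2\ell)$, summation and the Poincar\'e inequality give
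$$\int_\Omega e^{4|s||x_1|}\big(|z_\varepsilon|^2+|\nabla z_\varepsilon|^2\big)=O(1)\quad\hbox{as }\varepsilon\to0.$$
This decay allows us to test the equation against $\varphi$, by truncating $\eta$ in $x_1$ and passing to the limit. The terms linear in $z_\varepsilon$ vanish because $\mathcal L^*\eta=0$. By H\"older's inequality,
$$\varepsilon\,\Big|\int_\Omega f\cdot\varphi\Big|\le R\int_\Omega|z_\varepsilon|^2|\nabla\varphi|\le R\,\Big(\int_\Omega|z_\varepsilon|^2\Big)^{3/4}\Big(\int_\Omega|z_\varepsilon|^2|\nabla\varphi|^4\Big)^{1/4}=O(\varepsilon^{3/2}).$$
This is impossible for small $\varepsilon$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ap} K.A. Ames, L.E. Payne, \emph{Decay estimates in steady pipe flow}, SIAM J. Math. Anal. 20 (1989), 789--815.
\bibitem{amick} C.J. Amick, \emph{Steady solutions of the Navier-Stokes equations in unbounded channels and pipes}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 4 (1977), 473--513.
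\bibitem{batchelor} G.K. Batchelor, \emph{On steady laminar flow with closed streamlines at large Reynolds number}, J. Fluid Mech. 1 (1956), 177--190.
\bibitem{dgg} R. Dal Passo, H. Garcke, G. Gr\"un, \emph{On a fourth-order degenerate parabolic equation: global entropy estimates, existence, and qualitative behavior of solutions}, SIAM J. Math. Anal. 29 (1998), 321--342.
\bibitem{dr} F. De Regibus, D. Ruiz, \emph{Monotone heteroclinic solutions to semilinear PDEs in cylinders and applications}, Calc. Var. Partial Differential Equations (2025).
\bibitem{galdi} G.P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.
\bibitem{ggkrs} G.P. Galdi, F. Gazzola, M.V. Korobkov, X. Ren, G. Sperone, \emph{On the uniqueness and structural stability of Couette-Poiseuille flow in a channel for arbitrary values of the flux}, arXiv:2602.16460.
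\bibitem{gxx} C. Gui, C. Xie, H. Xu, \emph{A selection principle for 2D steady Euler flows via the vanishing viscosity limit}, arXiv:2601.08647.
\bibitem{hk} F. Hamel, A. Karakhanyan, \emph{Potential flows away from stagnation in infinite cylinders}, arXiv:2312.02571.
\bibitem{hn} F. Hamel, N. Nadirashvili, \emph{Shear flows of an ideal fluid and elliptic equations in unbounded domains}, Comm. Pure Appl. Math. 70 (2017), 590--608.
\bibitem{hm} S.P. Hastings, J.B. McLeod, \emph{Classical Methods in Ordinary Differential Equations}, Amer. Math. Soc., 2012.
\bibitem{horgan} C.O. Horgan, \emph{Plane entry flows and energy estimates for the Navier-Stokes equations}, Arch. Rational Mech. Anal. 68 (1978), 359--381.
\bibitem{hw} C.O. Horgan, L.T. Wheeler, \emph{Spatial decay estimates for the Navier-Stokes equations with application to the problem of entry flow}, SIAM J. Appl. Math. 35 (1978), 97--116.
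\bibitem{ls} O.A. Ladyzhenskaya, V.A. Solonnikov, \emph{Determination of solutions of boundary value problems for stationary Stokes and Navier-Stokes equations having an unbounded Dirichlet integral}, Zap. Nauchn. Sem. LOMI 96 (1980), 117--160.
\bibitem{rabier} P.J. Rabier, \emph{Invertibility of the Poiseuille linearization for stationary two-dimensional channel flows: symmetric case}, J. Math. Fluid Mech. 4 (2002), 327--350.
\bibitem{swx2} K. Sha, Y. Wang, C. Xie, \emph{Uniqueness and uniform structural stability of Poiseuille flows with large fluxes in two-dimensional strips}, arXiv:2305.14853.
\bibitem{swx} K. Sha, Y. Wang, C. Xie, \emph{Rigidity of Hagen-Poiseuille flows in a straight pipe}, arXiv:2612.01767.
\bibitem{vd} M. Van Dyke, \emph{Entry flow in a channel}, J. Fluid Mech. 44 (1970), 813--823.
\bibitem{wx} Y. Wang, C. Xie, \emph{Uniform structural stability of Hagen-Poiseuille flows in a pipe}, arXiv:1911.00749.
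\bibitem{wilson} S.D.R. Wilson, \emph{The development of Poiseuille flow}, J. Fluid Mech. 38 (1969), 793--806.
\end{thebibliography}

\end{document}
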